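\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\cI}{\mathcal{I}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Residual Prophet Inequalities for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a residual prophet inequality, the best elements of a random instance are taken away before the gambler sees it, and he is compared with a prophet who chooses among the same leftovers. Correa, Perez-Salazar, Pizarro and Ziliotto proved that the optimal ratio is $1/(k+2)$ when the $k$ largest values are removed and one value is selected. They asked what happens under matroid constraints.

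We show that the optimal ratio for matroids is still $1/(k+2)$. This holds even if each of $k$ rivals removes an entire maximum-weight basis and the arrival order is chosen by an adversary who sees all values. Our strategy is deterministic and fixes one threshold per element. For two broad classes of removal rules, we obtain the optimal ratio $1/(\kappa+2)$, where $\kappa$ measures the expected amount removed. The method also gives ratios of order $1/k$ for matchings, knapsacks and matroid intersections. Finally, for i.i.d.\ values and a single selection, we prove that the optimal ratio is $1/e+\Theta(k^{-2/3})$.
\end{abstract}

\section{Introduction}

A gambler who inspects independent nonnegative values one at a time, and may keep only one, can secure half of their expected maximum \cite{KS,SC}. Kleinberg and Weinberg \cite{KW} showed that the factor $1/2$ remains valid when he may keep any independent set of a matroid. These prophet inequalities assume that the gambler is the first to meet the candidates. In many markets, stronger competitors have already chosen.

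Correa, Perez-Salazar, Pizarro and Ziliotto \cite{CPPZ} modeled this by the \emph{residual prophet inequality} problem. The $k$ largest values are deleted, the gambler selects one of the others, and the benchmark is the expected $(k+1)$-th largest value. When the gambler sees the identities of the arriving variables, they proved that the optimal ratio is $1/(k+2)$. They left open the cases of matroid constraints, of random removal, and of i.i.d.\ values with $k\ge 2$.

We study the following matroid version. There are $k$ \emph{rivals}, subject to the same matroid constraint as the gambler. They see all values, and in turn each takes a maximum-weight basis of what is left. The surviving elements are then offered to the gambler online, and the benchmark is the expected weight of the best independent set of survivors. Rank one is the problem of \cite{CPPZ}, and $k=0$ is that of \cite{KW}.

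The difficulty is that the survivors are correlated, and most of the benchmark may come from very rare events. The next example, a variant of the hard instance of \cite{CPPZ}, shows this.

\begin{example}\label{ex}
Take rank one. Each of $k+1$ \emph{rare} elements is positive with probability $\varepsilon$ and zero otherwise. Let $G$ be the number of positive ones, and let $q_j=\PP(G\ge j)$. A positive rare element is worth $1/q_{k+1}$. There are also $k+1$ deterministic elements, worth $1/q_0<\dots<1/q_k$, which arrive first and in this order.

A value $1/q_j$ survives exactly when $G\ge j$. The benchmark is therefore $\sum_{j=0}^{k+1}\PP(G=j)/q_j$, which tends to $k+2$ as $\varepsilon\to0$. Once a deterministic element is missing, nothing positive is left. So the gambler can only choose a level $j$ at which to stop, and every choice earns $1$ in expectation.
\end{example}

\subsection{Results and technical contributions}

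\paragraph{Main Result [Lower bound on competitive ratio]}
For every matroid, the gambler can guarantee $1/(k+2)$, even if the arrival order depends on all the values (Theorem~\ref{thm:main}). He fixes a threshold for each element and a more restrictive matroid, and accepts greedily.

The theorem holds for a wide range of removal rules. Its guarantee is $1/(\kappa+2)$, where the \emph{load} $\kappa$ measures the expected removed set against the gambler's matroid. It covers rivals with different matroids and the removal of the $k$ largest values. It also covers the removal of the $t$-th largest value with probability $p_t$, as proposed in \cite{CPPZ}, when $p_1\ge p_2\ge\cdots$; the guarantee is then $1/(2+\sum_t p_t)$. If the order does not depend on the values, the rivals may have arbitrary downward-closed constraints.

The proof replaces each value by its \emph{discounted value}, the product of the value and its probability of surviving. Two facts make this useful. First, the residual prophet is dominated by a fractional solution in discounted values that overloads the matroid by a factor of only $\kappa+1$. Second, the survival of an element is positively correlated with its not being blocked by other survivors, however rare that survival is. Together these reduce the problem to one with independent values, where an overload of $\kappa+1$ costs a factor of $\kappa+2$.

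\paragraph{Other constraints}
The same two facts turn any greedy online contention resolution scheme into a residual prophet inequality (Theorem~\ref{thm:ocrs}). This gives ratios of order $1/k$ for matchings, knapsacks and intersections of a fixed number of matroids.

\paragraph{Tightness [Upper bound on competitive ratio]}
Example~\ref{ex} shows that $1/(k+2)$ is optimal. In Section~\ref{sec:upper} we show that $1/(\kappa+2)$ is optimal for every real load, and that residual prophet inequalities in turn imply contention resolution schemes. Some assumption on the removal rule is needed: without one, deleting a single element can reduce the ratio to $1/n$.

\paragraph{Additional result [i.i.d.\ values, every $k$]}
For i.i.d.\ values and one selection, the secretary algorithm guarantees $1/e$ for every $k$, and \cite{CPPZ} improves this to $0.4901$ for $k=1$. We prove that the optimal ratio is $1/e+\Theta(k^{-2/3})$ (Theorem~\ref{thm:iid}). Thus the secretary bound can be beaten for every $k$, but it is optimal in the limit.

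\subsection{Related Literature}

The closest work is \cite{CPPZ}, and we know of no earlier residual guarantee beyond rank one. The $1/(k+2)$-competitive algorithm of \cite{CPPZ} needs only one sample per element, whereas our strategy uses the distributions.

Without removal, Feldman, Svensson and Zenklusen \cite{FSZ} introduced online contention resolution schemes and, for matroids, ran the greedy algorithm on a chain of minors. Lee and Singla \cite{LS} related such schemes to prophet inequalities by duality, an argument we reuse in Section~\ref{sec:upper}. Kalantarzadeh and Pashkovich \cite{KP} obtained the ratio $1/2$ by repeatedly extracting and contracting a set of maximum ``surplus threshold''. Our Lemma~\ref{lem:blocks} is their decomposition, applied to a different surplus function. Abdi, Banihashem, Hajiaghayi and Mittal \cite{ABHM} obtained the optimal ratio when the order depends on all values. The case $\kappa=0$ of Theorem~\ref{thm:main} is therefore known.

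Other forms of dependence are treated in \cite{RSC,ISW}, and competition among online gamblers in \cite{EFK}. For i.i.d.\ values without removal, the optimal ratio is about $0.745$ when the distribution is known \cite{HK,CFHOV} and $1/e$ when it is not \cite{CDFS}. Our i.i.d.\ upper bound uses an idea found in Samuels \cite{Sam}: uncertainty about the endpoints of a distribution makes numerical values useless for picking the best one. Our algorithm uses value-dependent cutoffs, in the manner of Gilbert and Mosteller \cite{GM}.

\section{Model}

The elements $i\in[n]$ have independent nonnegative values $X_i$. Ties are broken by a fixed order, so of any two elements one is \emph{heavier} and the other \emph{lighter}. The feasible sets form a downward-closed family $\cI$ that contains all singletons. Let $P$ be the convex hull of their indicator vectors.

A \emph{removal rule} specifies a removed set $D=D(X,\omega)$, where $\omega$ is an independent random seed. The gambler knows the distributions and the rule, but not $D$. He sees the pairs $(i,X_i)$ with $i\notin D$ one at a time, and irrevocably builds a set in $\cI$, whose weight we denote by $\ALG$. His strategy has \emph{competitive ratio} $\gamma$ if $\EE(\ALG)\ge\gamma\,\OPT$, where
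\[
\OPT=\EE\Big(\max_{I\in\cI,\ I\cap D=\emptyset}\ \sum_{i\in I}X_i\Big).
\]
We assume that $\OPT$ is finite. The arrival order is \emph{fixed} if it is chosen before the values are drawn, and \emph{almighty} if it may depend on all values and all coins. Our strategies are not told the order.

\begin{definition}
A removal rule has \emph{load} at most $\kappa$ if $(\PP(i\in D))_i\in\kappa P$.
\begin{enumerate}
\item It is a \emph{priority rule} if, for every $i$, changing the value of an element lighter than $i$ to any other value never decreases $\PP(i\notin D\mid X)$.
\item It is \emph{stable} if, for every $\omega$, lowering values outside $D$ does not change $D$.
\end{enumerate}
\end{definition}

If $D$ is always a union of $k$ feasible sets, the load is at most $k$. The load is also at most $\EE|D|$. Removing the $t$-th heaviest element with probability $p_t$ is a priority rule when $p_1\ge p_2\ge\cdots$, since changing a lighter value can only increase the number of elements heavier than $i$.

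\begin{lemma}\label{lem:rivals}
Suppose that rivals choose in turn among the elements not yet taken.
\begin{enumerate}
\item[a)] If each takes the greedy maximum-weight basis for a matroid of his own, the result is a priority rule.
\item[b)] If each takes a maximum-weight set in a downward-closed family of his own, with ties broken by a fixed order on sets, the result is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $L_0$ be the set of elements heavier than $i$, and let $L_t$ be what remains of it after rival $t$. An element of $L_{t-1}\cup\{i\}$ that is offered to rival $t$ is refused exactly when, in his matroid, it is spanned by the heavier elements of $L_{t-1}$. Changing the value of an element lighter than $i$ either preserves $L_0$ or adds one element to it, without reordering the others. By induction every $L_t$ can only grow. So if $i$ survived before the change, it still does.

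b) Lowering values outside $D$ preserves the weight of each chosen set and increases the weight of no set. By induction, every rival repeats his choice.
\end{proof}

\section{Lower bound on competitive ratio}

\begin{theorem}\label{thm:main}
Let $\cI$ be a matroid and let the removal rule have load at most $\kappa$. There is a deterministic strategy with competitive ratio $1/(\kappa+2)$ in each of the following cases:
\begin{enumerate}
\item[a)] the rule is a priority rule and the order is almighty;
\item[b)] the rule is stable and the order is fixed.
\end{enumerate}
In particular, if $k$ rivals successively remove maximum-weight bases of $\cI$, the ratio $1/(k+2)$ is achievable against an almighty order.
\end{theorem}

For other constraints we use a notion from \cite{FSZ}. A \emph{$(b,c)$-selectable greedy scheme}, with $b,c\in(0,1]$, assigns to each $y\in bP$ a random downward-closed family $\mathcal F\subseteq\cI$ with the following property. If $R$ contains each $j$ independently with probability $y_j$, then for every $i$,
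\begin{equation}\label{eq:select}
\PP\big(S\cup\{i\}\in\mathcal F\text{ for all }S\in\mathcal F\text{ with }S\subseteq R\setminus\{i\}\big)\ge c.
\end{equation}

\begin{theorem}\label{thm:ocrs}
Suppose that $\cI$ has a $(b,c)$-selectable greedy scheme. For every stable rule of load at most $\kappa$, the ratio $bc/(\kappa+1)$ is achievable against an almighty order.
\end{theorem}

By \cite{FSZ}, one may take $c=e^{-2b}$ for matchings in a graph, $c=(1-2b)/(2-2b)$ for a knapsack if $b<1/2$, and $c=(1-b)^d$ for an intersection of $d$ matroids. Choose $b=1/2$, $1/4$ and $1/(d+1)$, respectively. Against $k$ rivals who share the gambler's constraint, the ratios are then at least
\[
\frac1{2e(k+1)},\qquad \frac1{12(k+1)},\qquad \frac1{e(d+1)(k+1)}.
\]
Each class contains Example~\ref{ex}, so the order $1/k$ is optimal.

We now describe the strategy for Theorem~\ref{thm:main}. Write $X_i=Q_i(V_i)$, where $Q_i$ is nonincreasing and the $V_i$ are uniform on $(0,1)$, independent of each other and of $\omega$. The \emph{discounted value} of $i$ is
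\[
w_i(v)=v\cdot\PP(i\notin D\mid X_i=v).
\]
For $q\in[0,1]$ and $T\ge0$, define
\[
W_i(q)=\EE\big(w_i(X_i)\ind_{\{V_i\le q\}}\big)=\EE\big(X_i\ind_{\{V_i\le q,\ i\notin D\}}\big),
\qquad s_i(T)=\max_{q\in[0,1]}\big(W_i(q)-Tq\big).
\]
Since $W_i(1)\le\OPT$, the \emph{surplus} $s_i$ is finite. It is also nonnegative, nonincreasing and continuous.

By an \emph{upper set} we mean a set $[\tau,\infty)$ or $(\tau,\infty)$, or the empty set. The function $W_i$ is continuous, and it is affine on each interval where $Q_i$ is constant. So the maximum is attained at a point outside the interiors of these intervals, and
\begin{equation}\label{eq:surplus}
s_i(T)=\max_{U\text{ upper set}}\ \EE\big((w_i(X_i)-T)\ind_{\{X_i\in U\}}\big).
\end{equation}

\begin{lemma}\label{lem:blocks}
Let $r$ be the rank function of $\cI$. There are a partition of $[n]$ into blocks $E_1,\dots,E_h$ and prices $T_1\ge\dots\ge T_h\ge0$ with the following property. Put $F_\ell=E_1\cup\dots\cup E_\ell$ and $r_\ell(S)=r(S\cup F_{\ell-1})-r(F_{\ell-1})$. Then
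\begin{equation}\label{eq:blocks}
\sum_{i\in S}s_i(T_\ell)\le T_\ell\, r_\ell(S)\quad\text{for all }S\subseteq E_\ell,\qquad\text{with equality for }S=E_\ell.
\end{equation}
\end{lemma}

Let $M'$ be the direct sum of the matroids $(E_\ell,r_\ell)$. Its independent sets belong to $\cI$. From now on, $\spn$ denotes the span in $M'$.

\begin{definition}
The \emph{discounted threshold strategy} proceeds as follows.
\begin{enumerate}
\item For each $\ell$ and $i\in E_\ell$, fix an upper set $U_i$ that attains \eqref{eq:surplus} at $T=T_\ell$.
\item Accept an arriving element $i$ if $X_i\in U_i$ and the accepted set stays independent in $M'$.
\end{enumerate}
\end{definition}

\subsection{Proof of Theorem \ref{thm:main}}

We compare both the prophet and the gambler with the quantity $\Phi=\sum_\ell T_\ell\, r_\ell(E_\ell)$.

\begin{proposition}\label{prop:opt}
If the load is at most $\kappa$, then $\OPT\le(\kappa+2)\Phi$.
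\end{proposition}

\begin{proposition}\label{prop:alg}
In both cases of Theorem~\ref{thm:main}, the discounted threshold strategy satisfies $\EE(\ALG)\ge\Phi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two propositions give $\EE(\ALG)\ge\OPT/(\kappa+2)$. The last assertion follows from Lemma~\ref{lem:rivals}.
\end{proof}

\subsubsection{Proof of Lemma \ref{lem:blocks}}

The matroid has no loops. So for every nonempty $S$, the equation $\sum_{i\in S}s_i(T)=T\,r(S)$ has a unique solution $T(S)\ge0$. For $T\ge T(S)$, its left side is at most its right side. Let $T_1=\max_S T(S)$, and let $E_1$ be an inclusion-maximal maximizer. Then \eqref{eq:blocks} holds for $\ell=1$.

Adding a spanned element to $S$ cannot decrease $T(S)$, so $E_1$ is a flat. Contracting it leaves a matroid without loops, to which we apply the same step. Repeating this gives all the blocks, and \eqref{eq:blocks} holds for each.

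Suppose that $T_{\ell+1}>T_\ell$. Since the $s_i$ are nonincreasing,
\[
\sum_{i\in E_\ell\cup E_{\ell+1}}s_i(T_\ell)\ge T_\ell\, r_\ell(E_\ell)+T_{\ell+1}\,r_{\ell+1}(E_{\ell+1})>T_\ell\, r_\ell(E_\ell\cup E_{\ell+1}).
\]
This contradicts the maximality of $T_\ell$. \qed

\subsubsection{Proof of Proposition \ref{prop:opt}}

Let $I$ be the set chosen by the residual prophet, and put $x_i=\PP(i\in D\cup I)$. Thus $x$ counts the removed elements as well as the prophet's. The next lemma holds for every downward-closed $\cI$.

\begin{lemma}\label{lem:relax}
We have $x\in(\kappa+1)P$ and $\OPT\le\sum_i W_i(x_i)$.
\end{lemma}

\begin{proof}
The marginals of $D$ lie in $\kappa P$ and those of $I$ lie in $P$, which gives the first claim.

For the second, it suffices to show that $W_i(x_i)\ge\EE(X_i\ind_{\{i\in I\}})$ whenever $x_i>0$. The events $A=\{V_i\le x_i\}$ and $C=\{i\in D\cup I\}$ have the same probability. There is $\tau\ge0$ such that $X_i\ge\tau$ on $A$ and $X_i\le\tau$ outside $A$. After cancelling the common part $A\cap\{i\in I\}$, we obtain
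\[
W_i(x_i)-\EE(X_i\ind_{\{i\in I\}})
=\EE(X_i\ind_{A\setminus C})-\EE(X_i\ind_{\{i\in I\}\setminus A})
\ge\tau\,\PP(A\setminus C)-\tau\,\PP(C\setminus A)=0.\qedhere
\]
\end{proof}

For $i\in E_\ell$ we have $W_i(x_i)\le s_i(T_\ell)+T_\ell x_i$. Lemma~\ref{lem:relax} and the equality in \eqref{eq:blocks} give
\[
\OPT\le\Phi+\sum_\ell T_\ell\, x(E_\ell),
\]
where $x(S)=\sum_{i\in S}x_i$. Put $T_{h+1}=0$. Since the prices are nonincreasing and $x\in(\kappa+1)P$,
\[
\sum_\ell T_\ell\, x(E_\ell)=\sum_\ell(T_\ell-T_{\ell+1})\,x(F_\ell)
\le(\kappa+1)\sum_\ell(T_\ell-T_{\ell+1})\,r(F_\ell)=(\kappa+1)\Phi.
\]
This proves the proposition. \qed

\subsubsection{Proof of Proposition \ref{prop:alg}}

We use Harris's inequality \cite{Har}: two bounded, coordinatewise nonincreasing functions of independent real random variables have nonnegative covariance. It yields the following lemma, which handles all the dependence created by the removal.

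\begin{lemma}\label{lem:corr}
Fix an element $i$, upper sets $U_j$ for $j\ne i$, and a downward-closed family $\mathcal S$ of subsets of $[n]\setminus\{i\}$. Suppose that either
\begin{enumerate}
\item[a)] the rule is a priority rule and $B=\{j\ne i: X_j\in U_j\text{ and $j$ is lighter than $i$}\}$, or
\item[b)] the rule is stable and $B=\{j\ne i:X_j\in U_j\}$.
\end{enumerate}
Then
\[
\PP(i\notin D,\ B\setminus D\in\mathcal S\mid X_i)\ \ge\ \PP(i\notin D\mid X_i)\cdot\PP(B\in\mathcal S\mid X_i).
\]
\end{lemma}

\begin{proof}
We condition on $X_i$ throughout.

a) The indicators $\ind_{\{j\in B\}}$ are independent, since each depends only on $X_j$. Given $B$, the values are independent, and the law of $X_j$ depends only on whether $j\in B$. If $j\in B$, then $j$ is lighter than $i$. So replacing $X_j$ by a draw from its law given $j\notin B$ cannot decrease the probability that $i$ survives. Hence $\PP(i\notin D\mid B)$ is nonincreasing in $B$, and so is $\ind_{\{B\in\mathcal S\}}$. By Harris's inequality,
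\[
\PP(i\notin D,\ B\in\mathcal S)\ge\PP(i\notin D)\,\PP(B\in\mathcal S).
\]
Finally, $B\in\mathcal S$ implies $B\setminus D\in\mathcal S$.

b) Fix $\Delta\subseteq[n]\setminus\{i\}$, and condition also on $\omega$ and on $X_\Delta=(X_j)_{j\in\Delta}$. By stability, the indicator of $\{D=\Delta\}$ is nonincreasing in the remaining values. The indicator of $\{B\setminus\Delta\in\mathcal S\}$ depends only on those values and is also nonincreasing. By Harris's inequality,
\begin{align*}
\PP(D=\Delta,\ B\setminus\Delta\in\mathcal S\mid\omega,X_\Delta)
&\ge\PP(D=\Delta\mid\omega,X_\Delta)\,\PP(B\setminus\Delta\in\mathcal S)\\
&\ge\PP(D=\Delta\mid\omega,X_\Delta)\,\PP(B\in\mathcal S).
\end{align*}
Now take expectations and sum over $\Delta$.
\end{proof}

Let $R=\{i:X_i\in U_i\}$. This set includes removed elements, so its members are drawn independently. We order the elements from lightest to heaviest in case a), and by arrival in case b). Let $B_i$ be the set of elements of $R$ that precede $i$, and put
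\[
g_i(v)=\PP(i\notin\spn(B_i)\mid X_i=v).
\]
In both cases $g_i$ is nonincreasing, and $g_i\ge g_i^*:=\PP(i\notin\spn(R\setminus\{i\}))$.

\medskip\noindent{\bf Step 1: Passing to discounted values.}
Consider the greedy basis of $R\setminus D$ in $M'$, built in the order just defined. It consists of the elements $i\in R\setminus D$ with $i\notin\spn(B_i\setminus D)$. In case b), this is the set that the gambler accepts. In case a), it is a minimum-weight basis of $R\setminus D$, and the gambler accepts some basis of $R\setminus D$ whatever the arrival order. So in both cases,
\[
\ALG\ge\sum_i X_i\,\ind_{\{X_i\in U_i,\ i\notin D,\ i\notin\spn(B_i\setminus D)\}}.
\]
Apply Lemma~\ref{lem:corr} with $\mathcal S=\{S:i\notin\spn(S)\}$. In case b), replace $U_j$ by the empty set for every $j$ that arrives after $i$. We obtain
\begin{equation}\label{eq:alg}
\EE(\ALG)\ge\sum_i\EE\big(w_i(X_i)\,g_i(X_i)\,\ind_{\{X_i\in U_i\}}\big).
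\end{equation}
Fix a block $E_\ell$, and split $w_i=T_\ell+(w_i-T_\ell)$ for $i\in E_\ell$. We bound the two parts separately.

\medskip\noindent{\bf Step 2: The price part.}
The elements $i\in R\cap E_\ell$ with $i\notin\spn(B_i)$ form a basis of $R\cap E_\ell$. Hence
\begin{equation}\label{eq:price}
\sum_{i\in E_\ell}\EE\big(T_\ell\, g_i(X_i)\ind_{\{X_i\in U_i\}}\big)=T_\ell\,\EE\, r_\ell(R\cap E_\ell).
\end{equation}

\medskip\noindent{\bf Step 3: The surplus part.}
The function $w_i-T_\ell$ may be negative on part of $U_i$, because high values may rarely survive. However, the optimality of $U_i$ in \eqref{eq:surplus} gives
\[
\EE\big((w_i(X_i)-T_\ell)\ind_{\{X_i\in U_i\setminus U\}}\big)\ge0\qquad\text{for every upper set }U\subseteq U_i.
\]
Since $g_i$ is nonincreasing, every set $\{v\in U_i:g_i(v)>\lambda\}$ has the form $U_i\setminus U$. Integrating over $\lambda\in[g_i^*,1]$, we obtain
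\[
\EE\big((w_i(X_i)-T_\ell)\,g_i(X_i)\ind_{\{X_i\in U_i\}}\big)\ge s_i(T_\ell)\,g_i^*\ge s_i(T_\ell)\,\PP(i\notin\spn(R)).
\]
The set $S=\spn(R)\cap E_\ell$ has rank $r_\ell(R\cap E_\ell)$. Applying \eqref{eq:blocks} to it gives
\begin{equation}\label{eq:util}
\sum_{i\in E_\ell}s_i(T_\ell)\,\PP(i\notin\spn(R))
=T_\ell\, r_\ell(E_\ell)-\EE\sum_{i\in S}s_i(T_\ell)
\ge T_\ell\, r_\ell(E_\ell)-T_\ell\,\EE\, r_\ell(R\cap E_\ell).
\end{equation}
By \eqref{eq:price} and \eqref{eq:util}, block $E_\ell$ contributes at least $T_\ell\, r_\ell(E_\ell)$ to \eqref{eq:alg}. Summing over the blocks gives $\EE(\ALG)\ge\Phi$. \qed

\subsection{Proof of Theorem \ref{thm:ocrs}}

Take $x$ from Lemma~\ref{lem:relax} and let $\theta=b/(\kappa+1)$, so that $\theta x\in bP$. Draw the family $\mathcal F$ that the scheme assigns to $\theta x$.

Independently for each $i$, draw an upper set $U_i$ as follows. With probability $1-\theta$ it is empty. Otherwise it is the top $x_i$-quantile of $X_i$, where an atom at the boundary is included with the probability that makes the total mass $x_i$. Then
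\[
\PP(X_i\in U_i)=\theta x_i\qquad\text{and}\qquad\EE\big(w_i(X_i)\ind_{\{X_i\in U_i\}}\big)=\theta\, W_i(x_i).
\]
The gambler accepts $i$ if $X_i\in U_i$ and the accepted set stays in $\mathcal F$.

Fix $i$ and put $B=\{j\ne i:X_j\in U_j\}$. Let $\mathcal S$ consist of the sets $A\subseteq[n]\setminus\{i\}$ such that $S\cup\{i\}\in\mathcal F$ for all $S\in\mathcal F$ with $S\subseteq A$. This family is downward closed. In any arrival order, $i$ is accepted if $X_i\in U_i$, $i\notin D$ and $B\setminus D\in\mathcal S$.

Apply Lemma~\ref{lem:corr}~b) conditionally on $\mathcal F$ and the upper sets. The event $\{B\in\mathcal S\}$ is independent of $(X_i,U_i)$, and it has probability at least $c$ by \eqref{eq:select}. So element $i$ contributes at least $c\,\theta\,W_i(x_i)$ to $\EE(\ALG)$. Lemma~\ref{lem:relax} completes the proof. \qed

\section{Upper bound on competitive ratio}\label{sec:upper}

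In this section the order is fixed and known to the gambler. We first show that Theorem~\ref{thm:main} is tight for every load, and we give a partial converse to Theorem~\ref{thm:ocrs}.

\begin{theorem}\label{thm:upper}
Fix $\kappa>0$, and consider stable priority rules of load at most $\kappa$.
\begin{enumerate}
\item[a)] No ratio above $1/(\kappa+2)$ can be guaranteed, even in rank one.
\item[b)] Suppose that the ratio $\gamma$ can always be guaranteed for a given $\cI$ and a given order. Let $x\in\kappa P\cap[0,1]^n$, and let each $i$ be active independently with probability $x_i$. Then some online rule selects a feasible set of active elements that contains each $i$ with probability at least $\gamma x_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Number the elements by arrival, and fix probabilities $x_i$ and weights $c_i>0$. Let $X_i=c_i\varepsilon^{1-i}$ with probability $x_i$, and $X_i=0$ otherwise. Draw an independent integer $G$ with $\PP(G\ge i)=\varepsilon^{i-1}$ for all $i\ge1$, and remove all positive elements $i>G$. This is a stable priority rule. It never removes element $1$, and it removes $i$ with probability at most $x_i$.

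By taking element $G$ when $G\le n$, the prophet earns at least $(1-\varepsilon)\sum_i c_ix_i$. Given a strategy, let $\pi_i$ be the probability that $i$ is positive and accepted when the strategy is run without removals. A positive element $i$ is offered only if $G\ge i$, and in that case none of $1,\dots,i$ is removed. Hence $\EE(\ALG)=\sum_i c_i\pi_i$.

a) Take $x_1=1$, $x_2+\dots+x_{n-1}=\kappa-\delta$ and $x_n=\delta$. Let $c_n=1/\delta$ and $c_i=1$ for $i<n$. The load is at most $\kappa$, and $\sum_ic_ix_i=\kappa+2-\delta$. In rank one, $\pi_n\le\delta(1-\sum_{i<n}\pi_i)$, so $\EE(\ALG)\le1$. Now let $\varepsilon,\delta\to0$.

b) There are finitely many deterministic online rules for selecting active elements. Letting $\varepsilon\to0$, we see that for every $c>0$ one of them satisfies $\sum_ic_i\pi_i\ge\gamma\sum_ic_ix_i$. By continuity this extends to $c\ge0$. By the minimax theorem, some mixture of these rules satisfies $\pi\ge\gamma x$.
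\end{proof}

Next we show that a bound on the load alone is not enough.

\begin{proposition}
In rank one, no ratio above $1/n$ can be guaranteed against arbitrary rules that remove at most one of the $n$ elements.
\end{proposition}

\begin{proof}
Put $q_0=1$, $p_i=\varepsilon q_{i-1}$ and $q_i=p_1\cdots p_i$. Let $X_i=1/q_i$ with probability $p_i$, and $X_i=0$ otherwise. The order is $1,\dots,n$. If the positive elements do not form an initial segment, remove the heaviest one. They form the segment $\{1,\dots,i\}$ with probability at least $q_i(1-n\varepsilon)$, so $\OPT\ge n(1-n\varepsilon)$.

Consider a deterministic strategy. Accepting $i$ when some later value is positive contributes at most $\sum_{j>i}p_j/q_i\le n\varepsilon$ to its expected reward. In every other case in which it accepts a positive $X_i$, the positive elements are exactly $1,\dots,i$. The strategy stops at most once along the sequence $1/q_1,1/q_2,\dots$, so these cases contribute at most $1$ in total. Thus $\EE(\ALG)\le1+n^2\varepsilon$, and we let $\varepsilon\to0$.
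\end{proof}

\section{I.I.D.\ Case for every $k$}

We return to the setting of \cite{CPPZ}, where the $k$ largest values are removed and one value is selected. Let $\gamma_k$ be the best ratio that can be guaranteed for all $n>k$ when the values are i.i.d.\ with a known continuous distribution $F$.

Write $m=n-k$. By symmetry, the $m$ surviving values arrive in uniformly random order. Their identities are independent of the sequence of values, so it does not matter whether the gambler sees them.

\begin{theorem}\label{thm:iid}
There is a constant $C$ such that, for every $k\ge1$,
\[
\frac1e+\frac{k^{-2/3}}{600}\ \le\ \gamma_k\ \le\ \frac1e+C\,k^{-2/3}.
\]
\end{theorem}

Throughout the proof, $L=k^{1/3}$.

\subsection{Proof of the lower bound}

The case $m=1$ is trivial, so let $m\ge2$. Give a value $X$ the \emph{score} $-(m-1)\ln F(X)$. Scores are exponential with mean $m-1$, and smaller scores are better. Let $Z_1<\dots<Z_m$ be the surviving scores. By memorylessness, $Z_2-Z_1$ is exponential with mean $1$ and is independent of $Z_1$.

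The gambler draws $m$ uniform times in $[0,1]$ and assigns them to the arrivals in increasing order. The times $t_1,\dots,t_m$ of $Z_1,\dots,Z_m$ are then i.i.d.\ uniform and independent of the scores. Put
\[
c(z)=\frac1e+\frac{\min\{z,L+1\}}{100L^2}\ \le\ \frac1e+\frac1{50L}\ <\ \frac12.
\]
Call an arrival a \emph{record} if it is the best so far. The gambler accepts the first record whose time $t$ and score $z$ satisfy $t\ge c(z)$.

\medskip\noindent{\bf Step 1: Accepting the best survivor.}
Condition on the scores, and write $c_j=c(Z_j)$. Suppose that $t_1=t\ge c_1$. If there are earlier arrivals, the best of them has a uniform time in $[0,t]$. If that time is less than $c_2$, all earlier records are rejected. So $Z_1$ is accepted with probability at least
\[
\int_{c_1}^1\min\{1,c_2/t\}\,dt\ \ge\ -c_1\ln c_1+(c_2-c_1)\ln2.
\]
By Taylor's formula,
\[
-c_1\ln c_1\ge\frac1e-\frac e2\Big(c_1-\frac1e\Big)^2\ge\frac1e-\frac1{1800L^2}.
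\]
Moreover, $Z_2\ge Z_1+1$ with probability $1/e$. So given any value of $Z_1$ in $[0,L]$, the expectation of $(c_2-c_1)\ln 2$ is at least $\ln 2/(100eL^2)\ge1/(400L^2)$.

\medskip\noindent{\bf Step 2: Accepting the second best survivor.}
The gambler accepts $Z_2$ if $1/2\le t_2<t_1$ and, when $m\ge3$, also $t_3<1/e$. Whatever the scores, this has probability at least $1/(8e)\ge1/22$.

Fix $s>L$, and let $N$ be the number of the $n$ original scores that are at most $s$. Since $N$ is binomial,
\[
\rho:=\frac{\PP(N=k+2)}{\PP(N=k+1)}=\frac{(m-1)(e^{s/(m-1)}-1)}{k+2}\ge\frac{L}{3k}=\frac1{3L^2}.
\]
Therefore
\[
\frac{\PP(Z_2\le s)}{\PP(Z_1\le s)}=\frac{\PP(N\ge k+2)}{\PP(N\ge k+1)}\ge\frac{\rho}{1+\rho}\ge\frac1{4L^2}.
\]

Use Step 1 for $s\le L$, and both steps for $s>L$. For every $s$, the gambler accepts a score of at most $s$ with probability at least
\[
\Big(\frac1e-\frac1{1800L^2}+\min\Big\{\frac1{400L^2},\frac1{88L^2}\Big\}\Big)\PP(Z_1\le s)
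\ge\Big(\frac1e+\frac1{600L^2}\Big)\PP(Z_1\le s).
\]
Integrating over the value levels gives the lower bound. \qed

\subsection{Proof of the upper bound}

We may assume that $k\ge27$, and we take $m\ge2L$. Let $\varphi(z)=\sin^2(\pi z/L)$ on $[0,L]$, and $\varphi=0$ elsewhere. The values are $v(V)$, where $V$ is uniform on $(0,1)$ and
\[
v(u)=u^{-k}(1-u)^{1-m}\varphi(mu).
\]
For $z=mu\in(0,L)$ we have $\varphi'(z)/\varphi(z)\le2/z$, so
\begin{equation}\label{eq:steep}
\frac{d}{dz}\ln v(z/m)\le-\frac{k-2}{z}+2\le-\frac k{2L}.
\end{equation}
Thus $v$ is nonincreasing. Adding $\delta(1-u)$ to $v$ makes the distribution continuous and changes each reward by at most $\delta$. We may therefore work with $v$ itself, remove the $k$ smallest quantiles, and show the gambler the others. In order of arrival, the surviving quantiles $V_1,\dots,V_m$ have density $\binom nk(\min_j u_j)^k$ on $[0,1]^m$. Hence
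\[
\OPT=\binom nk\int_0^1 m(1-u)^{m-1}u^kv(u)\,du=\binom nk\frac L2.
\]

\medskip\noindent{\bf Step 1: Survivors other than the best.}
Condition on the best survivor being at $z=mu<L$. On this scale, its distance to the second best has density at most $(m-1)/(m-z)\le2$. By \eqref{eq:steep}, the expected value of the second best survivor is at most $(4L/k)\OPT=4L^{-2}\OPT$. This bounds the reward from accepting any survivor other than the best.

\medskip\noindent{\bf Step 2: The best survivor.}
Change measure so that $V_1,\dots,V_m$ are i.i.d.\ uniform. The expected reward from accepting the best survivor is then at most $\binom nk$ times the value of the stopping problem with payoffs
\[
Y_j=\ind_{\{V_j=\min_{i\le j}V_i\}}\,\varphi(mV_j)(1-V_j)^{1-j}.
\]
Let $C_j$ be the optimal continuation value after step $j$, with $C_m=0$. Since $\EE C_{j-1}=\EE\max\{Y_j,C_j\}$, the value of the problem is $\sum_j\EE(Y_j-C_j)^+$.

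A record at step $j$ with quantile $u$ has density $(1-u)^{j-1}$. At such a record, $C_j$ is at least the expected payoff from stopping at the next record. So the value is at most
\[
\sum_{j=1}^m\int_0^{L/m}\Big(\varphi(mu)-\sum_{i=j+1}^m\int_0^u\varphi(my)\frac{(1-u)^{i-2}}{(1-y)^{i-1}}\,dy\Big)^+du.
\]
Substitute $z=mu$ and $t=j/m$. As $m\to\infty$ with $k$ fixed, bounded convergence shows that this tends to
\[
J=\int_0^L\!\!\int_0^1\big(\varphi(z)-\Psi(t,z)\big)^+dt\,dz,
\qquad\text{where}\quad
\Psi(t,z)=\int_t^1\!\!\int_0^\infty e^{-sy}\varphi(z-y)\,dy\,ds.
\]

\medskip\noindent{\bf Step 3: Estimating $J$.}
On the whole real line, $\varphi'$ is Lipschitz with constant $2\pi^2/L^2$. Hence $\varphi(z-y)\ge\varphi(z)-y\varphi'(z)-\pi^2y^2/L^2$. For $z\in(0,L)$ and $t\ge1/4$, this gives
\[
\varphi-\Psi\le a+b+\frac{15\pi^2}{L^2},\qquad\text{where}\quad a=(1+\ln t)\varphi,\quad b=(1/t-1)\varphi'.
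\]
Here $|b|\le3|\varphi'|$, and
\[
(a+b)^+\le(a+b)\ind_{\{t>1/e\}}+|b|\ind_{\{|a|\le|b|\}}.
\]
Since $|1+\ln t|\ge|t-1/e|$, the set of $t\in[1/4,1]$ with $|a|\le|b|$ has measure at most $6|\varphi'|/\varphi$. Therefore
\[
\int_{1/4}^1(a+b)^+dt\le\frac{\varphi+\varphi'}{e}+18\,\frac{(\varphi')^2}{\varphi}.
\]
For $t<1/4$ we use $\Psi(t,z)\ge\Psi(1/4,z)$. At $t=1/4$ we have $a\le-\varphi/3$, so $(a+b)^+\le b^2/(4|a|)\le7(\varphi')^2/\varphi$.

Finally, $(\varphi')^2/\varphi\le4\pi^2/L^2$, $\int_0^L\varphi=L/2$ and $\int_0^L\varphi'=0$. It follows that $J\le\frac L2\big(\frac1e+O(L^{-2})\big)$. Together with Step 1, this gives $\gamma_k\le1/e+O(k^{-2/3})$. \qed

\section{Conclusion and Final Remarks}

Choosing after $k$ rivals who see all values is no harder in a general matroid than in rank one: the optimal ratio is $1/(k+2)$ in both. For priority rules, and for stable rules under a fixed order, the optimal worst-case guarantee is determined by the load.

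Our strategy needs the distributions, because discounted values depend on rare events. One sample suffices for the optimal ratio in rank one \cite{CPPZ}, and also for all matroids when $k=0$ and the order is fixed \cite{ABHHMS}. We do not know whether it suffices for all matroids and all $k$.

We have not optimized the constants in Theorem~\ref{thm:ocrs}, and Theorem~\ref{thm:iid} does not determine $\gamma_k$ for any fixed $k\ge1$. Lastly, Theorem~\ref{thm:ocrs} starts from a greedy scheme, while Theorem~\ref{thm:upper} produces a scheme that need not be greedy. Closing this gap would characterize the constraints that admit residual prophet inequalities.

\end{document}
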